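\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\font\cyr=wncyr10
\newcommand{\sha}{{\mbox{\cyr X}}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\proofend}{$\blacksquare$ \vspace{0.3cm}}

\title{On Free Baxter Algebras: The Internal Construction
as a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In~\cite{G-K1}, Guo and Keigher described the free Baxter algebra on a
commutative algebra $A$ by means of mixable shuffles, extending work of
Cartier~\cite{Ca}. In~\cite{G-K2} they realized it inside an algebra of
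sequences, extending work of Rota~\cite{Ro}. Their main
theorem~\cite[Theorem 4.6]{G-K2} states that the natural map $\Phi$ from
the first construction to the second is an isomorphism if the weight
$\lambda$ is not a zero divisor in the tensor powers of $A$.

This note has two aims. The first is to give a simpler proof of that
theorem, with no added hypothesis. The original proof compares a
filtration on the source of $\Phi$ with one on its target, computes the
leading term of the image of a tensor, and then eliminates the
components of an element of the kernel one at a time. Each of these
steps is an induction. Leading terms are also used in the later work on
the noncommutative analogue~\cite{E-G-P}. We will instead write down an
inverse. Read a sequence of tensors as a noncommutative power series,
and let $e$ be the identity of $A$, regarded as a letter. Apart from
powers of $\lambda$ and the reversal of words, $\Phi$ is then the
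substitution
\[ a\mapsto (1-e)^{-1}a, \qquad\mbox{which is undone by}\qquad
   a\mapsto a(1+e)^{-1}. \]
The proof consists of two identities, each checked in a line.

The second aim is to record what else the inverse gives. It determines
the kernel and the image of $\Phi$ for every weight, and so shows that
the hypothesis on $\lambda$ is necessary. It also applies unchanged to
completions.

The closest precedent is the case $A=C$ of the base ring. There the two
substitutions are Euler's classical transformations
$z\mapsto z/(1\mp z)$, which express binomial inversion through
generating functions. Guo~\cite[Proposition 2.7]{Gu} computed $\Phi$ in
this case as a binomial sum. Garner and
Street~\cite[Proposition 3.1]{G-S} factored the corresponding map on
Hurwitz series into a rescaling and an invertible binomial transform.
Noncommutative substitutions of a similar shape occur in the theory of
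multiple zeta values~\cite{I-K-Z}. What we add is the observation that,
for every $A$, the map $\Phi$ is itself such a substitution. We have
not seen this in the literature.

Section~\ref{sec:back} recalls the definitions needed to state the
theorem. The whole proof is in section~\ref{sec:main}.
Section~\ref{sec:more} treats arbitrary weights and completions. No
result of~\cite{G-K2} is used.

\section{Shuffle and standard Baxter algebras}
\label{sec:back}

Fix a commutative ring $C$ with identity, an element $\lambda\in C$ and
a commutative $C$-algebra $A$ with identity $\bfone_A$. Tensor products
are over $C$, and $A^{\otimes 0}=C$. Products in commutative
$C$-algebras are written with a dot, since juxtaposition will be needed
for the concatenation of tensors.

\subsection{Shuffle Baxter algebras}

\begin{defn}
A {\bf Baxter algebra} (of weight $\lambda$) is a commutative
$C$-algebra $R$ with identity, equipped with a $C$-linear operator $P$
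such that
\[ P(x)\cdot P(y)=P\bigl(x\cdot P(y)+P(x)\cdot y+\lambda\, x\cdot y\bigr),
   \quad x,y\in R. \]
A {\bf homomorphism} of Baxter algebras is a $C$-algebra homomorphism
that commutes with the operators.
\end{defn}

The {\bf shuffle Baxter algebra} of~\cite{G-K1} is the module
\[ \sha_C(A)=\bigoplus_{n\geq 1}A^{\otimes n} \]
with the operator $P_A(w)=\bfone_A\otimes w$ and the mixable shuffle
product $\diamond$. In this product, an element of $A$ acts on a tensor
by multiplying its first factor, and longer tensors are multiplied by
the recursion
\[ (a\otimes u)\diamond(b\otimes v)=(a\cdot b)\otimes
 \bigl(u\diamond P_A(v)+P_A(u)\diamond v+\lambda\, u\diamond v\bigr). \]
We will need only the first of these rules, which gives
\begin{equation}
 a\otimes w=a\diamond P_A(w),\quad a\in A,\ w\in\sha_C(A).
\label{eq:gen}
\end{equation}
The following theorem holds for every $\lambda$. We quote it only
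because it is how $\Phi$ is defined.

\begin{theorem}
\label{thm:free}
{\bf (Guo--Keigher)}~\cite{G-K1}
$\sha_C(A)$ is a free Baxter algebra on $A$. That is, every $C$-algebra
homomorphism from $A$ to a Baxter algebra $R$ has a unique extension to
a homomorphism of Baxter algebras $\sha_C(A)\to R$.
\end{theorem}

\subsection{The standard Baxter algebra}

Let $\overline{A}$ be the direct limit of the tensor power algebras
$A^{\otimes n}$, $n\geq 1$, under the maps $x\mapsto x\otimes\bfone_A$.
Multiplying the last two factors gives a left inverse of each of these
maps. So each $A^{\otimes n}$ embeds in $\overline{A}$.

Let $\frakA(A)$ be the algebra of sequences $f=(f_1,f_2,\ldots)$ in
$\overline{A}$, with componentwise operations. Following
Baxter~\cite{Ba}, put
\[ P'_A(f)_n=\lambda\sum_{1\leq i<n}f_i. \]
Splitting $\sum_{i,j<n}f_i\cdot g_j$ into the parts $i>j$, $i<j$ and
$i=j$ shows that $(\frakA(A),P'_A)$ is a Baxter algebra. For $a\in A$,
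let
\[ t^{(a)}=(a,\ \bfone_A\otimes a,\ \bfone_A\otimes\bfone_A\otimes a,\
   \ldots)\in\frakA(A). \]

\begin{defn}
The {\bf standard Baxter algebra} $\frakS(A)$ is the smallest Baxter
subalgebra of $\frakA(A)$ that contains every $t^{(a)}$.
\end{defn}

The algebra homomorphism $a\mapsto t^{(a)}$ extends to a homomorphism
of Baxter algebras
\[ \Phi:\sha_C(A)\to\frakS(A). \]
It is surjective, because its image is a Baxter subalgebra containing
every $t^{(a)}$.

\section{The isomorphism theorem}
\label{sec:main}

\subsection{Sequences as power series}

Let
\[ T=\prod_{n\geq 0}A^{\otimes n} \]
be the completed tensor algebra of the $C$-module $A$. Its elements are
the formal series $f=\sum_n f_n$ with $f_n\in A^{\otimes n}$, and its
product is concatenation. Thus $a_1\cdots a_n$ means
$a_1\otimes\cdots\otimes a_n$. The identity $1$ of $T$ has degree zero.
It should be distinguished from $\bfone_A$, which has degree one and
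will be denoted by $e$. The elements $1\pm e$ are invertible, by the
geometric series.

Let $T_+$ be the module of series with no constant term. Its finite
sums form the module $\sha_C(A)$. We also regard $T_+$ as a submodule
of $\frakA(A)$, by identifying $\sum_{n\geq 1}f_n$ with the sequence
$(f_1,f_2,\ldots)$. For example,
\[ t^{(a)}=a+ea+e^2a+\cdots=(1-e)^{-1}a. \]
The first identity turns the operations of $\frakA(A)$ into
concatenation.

\begin{lemma}
\label{lem:concat}
For $a\in A$ and $f\in T_+$, we have
$t^{(a)}\cdot P'_A(f)=\lambda\, f\,t^{(a)}$.
\end{lemma}
\proof
The $n$-th component of either side is
$\lambda\sum_{1\leq i<n}f_i\otimes\bfone_A^{\otimes(n-1-i)}\otimes a$.
\proofend

Any $C$-linear map $s:A\to T_+$ extends to $T$ by the rules
\[ s(1)=1,\qquad s(a_1\cdots a_n)=s(a_n)\cdots s(a_1), \]
applied linearly and term by term. The resulting sums are finite in
each degree, since $s(A^{\otimes n})$ has no terms of degree less than
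$n$. The extension satisfies $s(fg)=s(g)s(f)$, and hence preserves
inverses. We call it a {\bf reversed substitution}. Let $\Theta$ be the
reversed substitution given by
\[ \Theta(a)=a(1+e)^{-1},\quad a\in A. \]

\begin{lemma}
\label{lem:theta}
For $a\in A$, we have $\Theta(t^{(a)})=a$.
\end{lemma}
\proof
Since $\Theta(1-e)=1-e(1+e)^{-1}=(1+e)^{-1}$, we get
$\Theta\bigl((1-e)^{-1}a\bigr)=a(1+e)^{-1}(1+e)=a$.
\proofend

\subsection{The isomorphism and its inverse}

We can now prove~\cite[Theorem 4.6]{G-K2}.

\begin{theorem}
\label{thm:main}
{\bf (Guo--Keigher)}
If $\lambda$ is not a zero divisor in $\overline{A}$, then
$\Phi:\sha_C(A)\to\frakS(A)$ is an isomorphism of Baxter algebras.
\end{theorem}

Together with Theorem~\ref{thm:free}, this gives the general form of
Rota's theorem.

\begin{coro}
Under the same hypothesis, $\frakS(A)$ with the map $a\mapsto t^{(a)}$
is a free Baxter algebra on $A$. \proofend
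\end{coro}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
By equation~(\ref{eq:gen}) and Lemma~\ref{lem:concat}, whenever
$\Phi(w)$ lies in $T_+$ we have
\[ \Phi(a\otimes w)=t^{(a)}\cdot P'_A(\Phi(w))
   =\lambda\,\Phi(w)\,t^{(a)}\in T_+. \]
Starting from $\Phi(a_n)=t^{(a_n)}$ and iterating, we obtain
\begin{equation}
 \Phi(a_1\cdots a_n)=\lambda^{n-1}\,t^{(a_n)}\cdots t^{(a_1)}.
\label{eq:phi}
\end{equation}
Now apply $\Theta$. By Lemma~\ref{lem:theta},
\begin{equation}
 \Theta\Phi(a_1\cdots a_n)=\lambda^{n-1}\,a_1\cdots a_n.
\label{eq:inverse}
\end{equation}
So $\Theta\Phi$ is multiplication by $\lambda^{n-1}$ on each summand
$A^{\otimes n}$ of $\sha_C(A)$. This map is injective, because
$A^{\otimes n}$ embeds in $\overline{A}$. Hence the surjective
homomorphism $\Phi$ is also injective.
\proofend

\noindent{\bf Remarks:}

\noindent
1. The proof gives a formula for $\Phi^{-1}$: apply $\Theta$, and divide
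the component of degree $n$ by $\lambda^{n-1}$.

\noindent
2. Expanding the geometric series in equation~(\ref{eq:phi}) recovers
the familiar nested sums that relate Baxter algebras to quasi-symmetric
functions. See~\cite{G-Y-Z} for that relation.

\noindent
3. For $A=C$ we have $T=C[[e]]$, and equation~(\ref{eq:phi}) becomes
\[ \Phi(e^n)=\lambda^{n-1}\Bigl(\frac{e}{1-e}\Bigr)^n
   =\lambda^{n-1}\sum_{k\geq n}\binom{k-1}{n-1}e^k. \]
This is the binomial transform found in~\cite{G-S,Gu}.

\section{Arbitrary weights and completions}
\label{sec:more}

The proof of the theorem is complete, and we turn to its by-products.
In this section $\lambda$ is arbitrary. Give $T$ and $\frakA(A)$ the
products of the discrete topologies on their components. Reversed
substitutions are then continuous, and $T_+$ is a closed subspace of
$\frakA(A)$.

\subsection{The kernel and the image}

Let $\Psi$ be the reversed substitution $a\mapsto t^{(a)}$, and let
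$D:T_+\to T_+$ multiply the component of degree $n$ by $\lambda^{n-1}$.
Equation~(\ref{eq:phi}) was obtained with no assumption on $\lambda$.
It says that $\Phi=\Psi D$ on $\sha_C(A)$.

\begin{prop}
\label{prop:ker}
\begin{enumerate}
\item
$\Psi$ and $\Theta$ are mutually inverse homeomorphisms of $T_+$.
\item
We have
\begin{align*}
\ker\Phi&=\bigoplus_{n\geq 1}
   \{w\in A^{\otimes n}\mid\lambda^{n-1}w=0\},\\
\frakS(A)&=\Bigl\{f\in T_+\ \Big|\
   \Theta(f)\in\bigoplus_{n\geq 1}\lambda^{n-1}A^{\otimes n}\Bigr\}.
\end{align*}
\item
If $\lambda$ is a zero divisor in $\overline{A}$, then $\Phi$ is not
injective.
\end{enumerate}
\end{prop}
\proof
1. Both composites are continuous $C$-algebra endomorphisms of $T$, so
it is enough to show that they fix $A$. For $\Theta\Psi$ this is
Lemma~\ref{lem:theta}. Since $\Psi(1+e)=(1-e)^{-1}$, we also have
$\Psi\Theta(a)=(1-e)(1-e)^{-1}a=a$. Both maps preserve $T_+$.

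2. By the first part, $\ker\Phi$ is the kernel of $D$ on $\sha_C(A)$,
and $\frakS(A)=\Psi D(\sha_C(A))$ is the inverse image of
$D(\sha_C(A))$ under $\Theta$.

3. A non-zero element of $\overline{A}$ killed by $\lambda$ comes from
some $w\in A^{\otimes n}$ with $n\geq 2$. Then $w\neq 0$ and
$\lambda w=0$, so $\Phi(w)=0$.
\proofend

\subsection{Completions}

The submodules $\bigoplus_{n>k}A^{\otimes n}$ of $\sha_C(A)$ are stable
under $P_A$. They are also ideals, since each term of $u\diamond v$ is
at least as long as $u$. The {\bf complete shuffle Baxter algebra}
$\widehat{\sha}_C(A)$ is the inverse limit of the quotients. It is the
module $T_+$, with $\diamond$ and $P_A$ extended by continuity. Let
$\tilde{\frakS}(A)$ be the closure of $\frakS(A)$ in $\frakA(A)$. The
first statement below is the isomorphism
of~\cite[Theorem 4.9(2)]{G-K2}.

\begin{theorem}
\begin{enumerate}
\item
If $\lambda$ is not a zero divisor in $\overline{A}$, then $\Phi$
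extends to an isomorphism of Baxter algebras
$\widehat{\Phi}:\widehat{\sha}_C(A)\to\tilde{\frakS}(A)$.
\item
If $\lambda$ is invertible in $C$, then $\tilde{\frakS}(A)$ is the full
product $\prod_{n\geq 1}A^{\otimes n}$ of the tensor power algebras.
\end{enumerate}
\end{theorem}
\proof
Put $\widehat{\Phi}=\Psi D$ on $T_+$. This map is continuous and agrees
with $\Phi$ on the dense subalgebra $\sha_C(A)$. The operations on both
sides are continuous, so it is a homomorphism of Baxter algebras. The
module $D(T_+)=\prod_n\lambda^{n-1}A^{\otimes n}$ is the closure of
$D(\sha_C(A))$. Since $\Psi$ is a homeomorphism of $T_+$, the image of
$\widehat{\Phi}$ is therefore $\tilde{\frakS}(A)$. Finally, $D$ is
injective under the first hypothesis and bijective under the second.
\proofend

\begin{thebibliography}{99}

\bibitem{Ba} G. Baxter, {\em An analytic problem whose solution follows
from a simple algebraic identity}, Pacific J. Math. {\bf 10} (1960),
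731--742.

\bibitem{Ca} P. Cartier, {\em On the structure of free Baxter
algebras}, Adv. Math. {\bf 9} (1972), 253--265.

\bibitem{E-G-P} K. Ebrahimi-Fard, J. M. Gracia-Bond\'{\i}a and
F. Patras, {\em Rota--Baxter algebras and new combinatorial
identities}, arXiv:math/0701031.

\bibitem{G-S} R. Garner and R. Street, {\em Coalgebras governing both
weighted Hurwitz products and their pointwise transforms},
arXiv:1510.05323.

\bibitem{Gu} L. Guo, {\em Properties of free Baxter algebras},
Adv. Math. {\bf 151} (2000), 346--374; arXiv:math/0407157.

\bibitem{G-K1} L. Guo and W. Keigher, {\em Baxter algebras and shuffle
products}, Adv. Math. {\bf 150} (2000), 117--149; arXiv:math/0407155.

\bibitem{G-K2} L. Guo and W. Keigher, {\em On free Baxter algebras:
completions and the internal construction}, Adv. Math. {\bf 151}
(2000), 101--127; arXiv:math/0407156.

\bibitem{G-Y-Z} L. Guo, H. Yu and J. Zhao, {\em Rota--Baxter algebras
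and left weak composition quasi-symmetric functions}, arXiv:1601.06030.

\bibitem{I-K-Z} K. Ihara, M. Kaneko and D. Zagier, {\em Derivation and
double shuffle relations for multiple zeta values}, Compos. Math.
{\bf 142} (2006), 307--338.

\bibitem{Ro} G.-C. Rota, {\em Baxter algebras and combinatorial
identities I}, Bull. Amer. Math. Soc. {\bf 75} (1969), 325--329.

\end{thebibliography}

\end{document}
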